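\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dg}{^{\circ}}

\title{Algebraic Hardness of Lawn Mowing: From Four Pixels to Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Lawn Mowing Problem (LMP), a disk of diameter $1$ has to sweep a given polygon along a closed curve of minimum length. Fekete, Krupke, Perk, Rieck, and Scheffer (ESA 2023) state that an optimal tour of the $2\times2$ square has coordinates that cannot be expressed by radicals.

Our aim was a simpler proof of that theorem. We do not obtain one for the square, and the published proof turns out to be incorrect.
(1)~We give a short proof of the same conclusion for the L-tromino, which is the $2\times 2$ square minus one pixel. No smaller polyomino has this property.
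(2)~We exhibit a tour of the $2\times2$ square that is shorter than the one claimed to be optimal.
Thus the LMP is indeed algebraically hard, even for polyominoes, but the statement for the square should be regarded as open.
\end{abstract}

\section{Introduction}

A geometric optimization problem can resist exact solution even when the shape of the optimum is known, because its coordinates may lie beyond the reach of arithmetic operations and $k$th roots. A proof of such \emph{algebraic hardness} has two halves. One has to identify the optimum for some instance, and one has to show that the equation describing it is not solvable by radicals.

We study this for the \emph{Lawn Mowing Problem} (LMP), which asks for a shortest closed curve passing within distance $1/2$ of all points of a polygon. Here the first half is delicate, since infinitely many points have to be covered. Our proof is short because it uses an instance for which only five of them matter.

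\subsection{Related Work}

Arkin, Fekete, and Mitchell~\cite{afm} proved the LMP to be NP-hard and designed approximation algorithms. Fekete et al.~\cite{closer} showed that irrational coordinates can be necessary. They also derived lower bounds from finite sets of \emph{witnesses}: a shortest tour for the witnesses is optimal if it happens to cover the whole polygon. We use this principle. Basok, Cherkashin, and Teplitskaya~\cite{bct} study the variant in which tours are replaced by connected sets. They certify optimality by convexity, with witnesses placed on outer angle bisectors, as we do in Lemma~\ref{lem:cert}.

Bajaj~\cite{bajaj} proved algebraic hardness of the Fermat-Weber problem by reading off cycle types from factorizations modulo primes. Similar results are known for weighted shortest paths~\cite{carufel} and for graph drawing~\cite{bannister}. Our algebraic step follows this method.

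The closest work is by Fekete et al.~\cite{source}, whose Theorem~1 asserts algebraic hardness of the LMP for the $2\times2$ square. They argue that an optimal tour has a certain shape, optimize within that shape using Mathematica, and factor a resulting polynomial of degree $16$ modulo $23$, $47$, and $59$. We do not dispute their algebra, but the tour to which it applies is not optimal.

\subsection{Our Results}

\begin{itemize}
\item We prove that the LMP is algebraically hard for the L-tromino (Theorem~\ref{thm:main}). Optimality among all tours follows from one inequality. The polynomial is obtained in closed form by squaring one equation, and it only has to be factored over $\F_7$. No lemma of~\cite{source} is used.
\item We construct a tour of the $2\times2$ square of length less than $5.234$ (Theorem~\ref{thm:square}). This refutes Lemmas~4 and~5 of~\cite{source} (in the arXiv numbering), which give the optimum as $5.2353\ldots$ and on which their Theorem~1 rests.
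\end{itemize}
We neither prove nor disprove Theorem~1 of~\cite{source} for the square itself.

\subsection{Definitions}

A \emph{polyomino} is a polygon made of unit cells (\emph{pixels}) of the integer grid. A \emph{tour} is a closed curve; tours tracing the same polygon once are identified. A set \emph{covers} the points within the cutter's radius of it. A tour is \emph{optimal} for $P$ if it is shortest among the tours covering $P$.

Theorems are stated for a cutter of diameter $1$. \textbf{In all lemmas and proofs, lengths are doubled}, so the cutter has radius $1$. This has no effect on solvability by radicals. We write $e(\theta)=(\cos\theta,\sin\theta)$, and $p'$ for the mirror image of a point $p$ in the line $y=x$.

\section{Algebraic Hardness}

\begin{theorem}\label{thm:main}
The L-tromino has a unique optimal tour. This tour is a pentagon, and it has a vertex whose coordinates are algebraic numbers that cannot be expressed by radicals over $\Q$.
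\end{theorem}

After doubling, the tromino is $L=([0,4]\times[0,2])\cup([0,2]\times[0,4])$. Its convex hull has the corners
\[
A=(0,0),\qquad B=(4,0),\qquad C=(4,2),\qquad C',\qquad B'.
\]
Every covering tour meets the five unit disks centered at these corners. The shortest way to do so is a billiard trajectory that bounces off the disks. The key point is that this trajectory is narrow enough to leave nothing uncovered in its interior.

\subsection{Optimal Tours from Corners}

\begin{lemma}\label{lem:cert}
Let $T$ be the boundary of a convex polygon with vertices $v_1,\dots,v_k$ in counterclockwise order. Let $n_i$ be the outward unit vector along the angle bisector at $v_i$, and let $w_i=v_i+n_i$. Suppose that $P$ contains all $w_i$ and lies in their convex hull, and that $T$ encloses no disk of radius greater than $1$. Then $T$ is the unique optimal tour for $P$.
\end{lemma}

\begin{proof}
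Each $w_i$ is within distance $1$ of the convex set $\operatorname{conv}T$, hence so is each point of $P$. Therefore $T$ covers the points of $P$ outside of $T$. The points inside are covered by the assumption on disks.

Let $S$ be any tour covering $P$, and let $x_i\in S$ maximize the inner product with $n_i$. The tour $S$ meets the unit disk around $w_i$, on which this inner product is minimized only at $v_i$. Thus $n_i\cdot x_i\ge n_i\cdot v_i$, and equality forces $v_i\in S$.

Let $u_i$ be the unit vector in the direction from $v_i$ to $v_{i+1}$, so that $u_{i-1}-u_i$ is a positive multiple of $n_i$. The points $x_i$ lie in cyclic order on the boundary of $\operatorname{conv}S$, and a closed curve is at least as long as the perimeter of its convex hull. Hence
\[
|S|\ \ge\ \sum_i u_i\cdot(x_{i+1}-x_i)\ =\ \sum_i (u_{i-1}-u_i)\cdot x_i\ \ge\ \sum_i (u_{i-1}-u_i)\cdot v_i\ =\ |T|.
\]
If $|S|=|T|$, then $S$ visits all vertices of the convex polygon $T$ without being longer than $T$, so $S=T$.
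\end{proof}

For a single row of pixels, the lemma shows that the optimal tour is the rectangle obtained by moving each side inward by $1/\sqrt2$. Every polyomino with at most three pixels is such a row or the L-tromino, so the instance in Theorem~\ref{thm:main} is the smallest possible.

\begin{lemma}\label{lem:pent}
There is an angle $\nu\in(15\dg,22.5\dg)$ such that the unique optimal tour for $L$ is a pentagon with the vertex $C-e(45\dg-\nu)$. Moreover, $\tan(\nu/2)$ is a zero of
\[
f=(1+x^2)^4\big((D+M)^2-4RM^2\big)+4M^3(RM-D)\ \in\ \Z[\sqrt2][x],
\]
where $R=17-4\sqrt2$ and
\begin{align*}
M&=1-x^4+\sqrt2\,\big(4(x-x^3)-(1-6x^2+x^4)\big),\\
D&=8\sqrt2\,(x-x^3)+(2\sqrt2-1)(1-6x^2+x^4).
\end{align*}
\end{lemma}

\begin{proof}
For $\nu\in[15\dg,22.5\dg]$, put
\[
\psi=135\dg-2\nu,\qquad m=\cos\nu+2\cos\psi,\qquad \mu=\arccos m,\qquad \varphi=\psi-2\mu .
\]
Then $\psi\in[90\dg,105\dg]$ and $0.4<m<1$, so $0<\mu<90\dg$. Define
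\begin{equation}\label{eq:abc}
a=A-e(225\dg),\qquad b=B-e(\psi-\mu-90\dg),\qquad c=C-e(\psi+\nu-90\dg).
\end{equation}
We choose $\nu$ so that the edges $ab$, $bc$, $cc'$ have the directions $\varphi$, $\psi$, $135\dg$.

\emph{The edges.} The edge $cc'$ has direction $135\dg$, because $c$ lies below the line $y=x$. The edge $bc$ has direction $\psi$, because
\[
(c-b)\cdot e(\psi-90\dg)=-2\cos\psi-\cos\nu+\cos\mu=0,\qquad
(c-b)\cdot e(\psi)=2\sin\psi-\sin\nu-\sin\mu>0.
\]
Since $a=(1/\sqrt2,1/\sqrt2)$ and $b=(4-\sin(\psi-\mu),\cos(\psi-\mu))$, the direction $\chi$ of $ab$ lies in $(-45\dg,45\dg)$ and depends continuously on $\nu$. For $\nu=22.5\dg$ we have $\mu=\nu$, so $\varphi=45\dg>\chi$. For $\nu=15\dg$ we have $m<1/2$, so $\mu>60\dg$ and $0<\psi-\mu<45\dg$. Then $b$ is higher than $a$, and $\varphi<0<\chi$. By the intermediate value theorem, we can fix $\nu$ with $\varphi=\chi$. (For orientation, $\nu\approx18.1\dg$, $b\approx(3.25,0.66)$, and $c\approx(3.11,1.55)$.)

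The pentagon $T=(a,b,c,c',b')$ turns left by $90\dg+2\varphi$, $2\mu$, $2\nu$, $2\nu$, $2\mu$. These angles lie in $(0\dg,180\dg)$ and add up to $360\dg$, so $T$ is convex. The unit vectors subtracted in~\eqref{eq:abc} are its outward bisectors. Hence the points $w_i$ of Lemma~\ref{lem:cert} are $A,B,C,C',B'$.

\emph{No large disk.} The pentagon lies in the isosceles triangle bounded by the lines $ab$, $ab'$, and $cc'$. This triangle has height $h=3\sqrt2-1-\cos\nu<7/3$ and inradius $hs/(1+s)$, where $s=\sin(45\dg-\varphi)$. If $\varphi\ge0$, then $s<3/4$. If $\varphi<0$, then $0<\psi-\mu=(\psi+\varphi)/2<52.5\dg$, so the $y$-coordinate of $b$ exceeds $0.6$. This gives
\[
\tan|\varphi|<\frac{0.71-0.6}{2.29}<0.05
\qquad\text{and}\qquad
s\le\frac{1+\tan|\varphi|}{\sqrt2}<\frac34 .
\]
In both cases the inradius is less than $\frac73\cdot\frac37=1$. By Lemma~\ref{lem:cert}, $T$ is the unique optimal tour.

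\emph{The equation.} Let
\[
d=(B-a)\cdot e(\psi-90\dg)=4\sin\psi-\cos2\nu,\qquad g=(B-a)\cdot e(\psi),
\]
so that $d^2+g^2=|B-a|^2=R$. The vector $b-a$ is orthogonal to
$e(\varphi-90\dg)=\cos2\mu\;e(\psi-90\dg)-\sin2\mu\;e(\psi)$.
By~\eqref{eq:abc}, this says that $d\cos2\mu-\cos\mu=g\sin2\mu$. Squaring gives $(d(2m^2-1)-m)^2=4(R-d^2)m^2(1-m^2)$, that is,
\begin{equation}\label{eq:dm}
(d+m)^2-4Rm^2+4m^3(Rm-d)=0 .
\end{equation}
We have $2\cos\psi=\sqrt2(\sin2\nu-\cos2\nu)$ and $2\sin\psi=\sqrt2(\sin2\nu+\cos2\nu)$. With $t=\tan(\nu/2)$,
\[
\cos\nu=\frac{1-t^4}{(1+t^2)^2},\qquad
\cos2\nu=\frac{1-6t^2+t^4}{(1+t^2)^2},\qquad
\sin2\nu=\frac{4(t-t^3)}{(1+t^2)^2}.
\]
Thus $m=M(t)/(1+t^2)^2$ and $d=D(t)/(1+t^2)^2$. Multiplying~\eqref{eq:dm} by $(1+t^2)^8$ yields $f(t)=0$.
\end{proof}

\subsection{The Galois Group}

It remains to show that no zero of $f$ can be expressed by radicals. We need three classical facts. A \emph{block system} of a transitive permutation group is an invariant partition of the points. The group is \emph{primitive} if it has only the two trivial block systems.

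\begin{lemma}[Galois; see {\cite[Chapter 8]{cox}}]\label{lem:rad}
If a number can be expressed by radicals over a number field $K$, then its minimal polynomial over $K$ has a solvable Galois group.
\end{lemma}

\begin{lemma}[Dedekind; see {\cite[Chapter VII, \S2]{lang}}]\label{lem:ded}
Let $f$ be a polynomial over the ring of integers of a number field $K$. Suppose that its reduction modulo a prime ideal has the same degree and is a product of distinct irreducible factors of degrees $d_1,\dots,d_r$. Then the Galois group of $f$ over $K$ contains a permutation of cycle type $(d_1,\dots,d_r)$.
\end{lemma}

\begin{lemma}[Galois; see {\cite[Section 14.3]{cox}}]\label{lem:aff}
A solvable primitive permutation group on $n>1$ points acts by affine maps on $\F_p^k$, where $n=p^k$ and $p$ is prime. In particular, the number of fixed points of each element is $0$ or a power of $p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
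Take $\nu$ from Lemma~\ref{lem:pent}, and let $t=\tan(\nu/2)$ and $K=\Q(\sqrt2)$. The coordinates of $c=C-e(45\dg-\nu)$ lie in $K(t)$, so they are algebraic. Suppose that one of them can be expressed by radicals. Then so can the other, since $|c-C|=1$, and therefore so can $\cos\nu$, $\sin\nu$, and $t$. Let $G$ be the Galois group of $f$ over $K$. By Lemma~\ref{lem:rad}, $G$ induces a solvable group on the orbit $O$ of $t$.

The polynomial $f$ has degree $16$. Sending $\sqrt2$ to $3$ and to $4$ in $\F_7$ gives, respectively,
\begin{align*}
f\equiv{}&5\,(x+2)(x+4)(x^7+4x^6+6x^5+6x^4+5x^3+2x^2+2x+1)\\
&\quad\cdot(x^7+2x^6+2x^5+5x^4+5x^3+2x^2+x+2),\\[3pt]
f\equiv{}&3\,(x^3+3x^2+6x+6)(x^3+5x^2+5x+6)(x^4+x^3+5x^2+6x+2)\\
&\quad\cdot(x^6+5x^3+3x^2+4x+4).
\end{align*}
All factors are irreducible; see Appendix~\ref{app}. By Lemma~\ref{lem:ded}, $G$ contains an element $\sigma$ of type $(1,1,7,7)$ and an element $\tau$ of type $(3,3,4,6)$. The orbit $O$ is a union of cycles of $\sigma$ and also of cycles of $\tau$, so $|O|\in\{7,9,16\}$. Each case contradicts Lemma~\ref{lem:aff}.

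\emph{Case $|O|=7$.} The action is primitive, and $\tau^3$ fixes exactly $3$ points of $O$.

\emph{Case $|O|=9$.} Here $\sigma$ has type $(1,1,7)$ on $O$. A block containing a fixed point of $\sigma$ is $\sigma$-invariant, so its size is not $3$. Thus the action is primitive, and $\sigma$ fixes exactly $2$ points.

\emph{Case $|O|=16$.} The same argument with $\sigma$ excludes blocks of size $4$. Two blocks of size $8$ are also impossible: $\tau$ has an odd cycle and thus cannot swap them, and no union of its cycles has size $8$. So the action is primitive either on the $16$ points or on $8$ blocks of size $2$. On the points, $\tau^3$ has exactly $6$ fixed points. In the second situation, the two points of a block lie on $\tau$-cycles of equal length, and not on the same odd cycle. Hence $\tau$ has type $(3,2,3)$ on the blocks, and $\tau^3$ fixes exactly $6$ of them.
\end{proof}

\section{Mowing the Square}

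The tour proposed in~\cite{source} for the $2\times2$ square consists of four mirrored paths of length $1.308838\ldots$ each, for a total of $5.2353\ldots$. It can be shortened.

\begin{theorem}\label{thm:square}
The $2\times2$ square is covered by a tour of length less than $5.234$.
\end{theorem}

\begin{proof}
After doubling, the square is $[-2,2]^2$. Consider the polygonal path through
\[
p_0=(1,0),\quad p_1=(1,0.16),\quad p_2=(0.995,0.231),\quad p_3=(1.235,1.356),\quad p_4=(0,1.33).
\]
Together with its mirror images in the coordinate axes, it forms a tour. It suffices to show that the path covers $[0,2]^2$.

A segment covers a convex set, so it covers a polygon as soon as it covers the vertices. We split $[0,2]^2$ into three polygons.
\begin{enumerate}
\item The rectangle $[0,2]\times[0,0.16]$ is covered by $p_0p_1$.
\item The quadrilateral with vertices $(0,0.16)$, $(2,0.16)$, $(2,2)$, $(0,0.33)$ is covered by $p_2p_3$. This segment contains $r=p_2+\frac2{15}(p_3-p_2)=(1.027,0.381)$, and
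\begin{align*}
|(0,0.16)-p_2|^2&=0.995066, & |(2,0.16)-r|^2&=0.995570,\\
|(0,0.33)-p_2|^2&=0.999826, & |(2,2)-p_3|^2&=0.999961.
\end{align*}
\item The triangle with vertices $(0,0.33)$, $(0,2)$, $(2,2)$ is covered by $p_3p_4$, since $p_4$ covers the first two vertices and $p_3$ the third.
\end{enumerate}
The length of the path is
\[
0.16+\sqrt{0.005066}+\sqrt{1.323225}+\sqrt{1.525901}\ <\ 0.16+0.0712+1.1504+1.2353\ =\ 2.6169 .
\]
In the original scale, the tour is therefore shorter than $4\cdot2.6169/2=5.2338$.
\end{proof}

Our tour is a perturbation of the one in~\cite{source}, and it shows where their argument fails. In our coordinates, their Lemma~3 says that the path has to follow the line $x=1$ up to the height at which the top vertex takes over the coverage of the center line; here that height is $0.33$. But the center line can be covered up to this height from the lower point $p_2$, slightly to the left of $x=1$. The part of the side $x=2$ that is lost by leaving the line is picked up by the slanted edge $p_2p_3$.

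\section{Conclusion}

The LMP is not solvable by radicals, already for a polyomino with three pixels. The proof needs only five witnesses, the reflection law, and arithmetic modulo $7$.

For the $2\times2$ square, both the optimal tour and the algebraic nature of its coordinates remain undetermined. The tour of Theorem~\ref{thm:square} again has a corner at the end of a straight run along $x=1$, which invites the same modification on a smaller scale. We suspect that optimal tours have infinitely many corners, but we have no proof. Infinitely many corners do occur in the variant studied in~\cite{bct}, while the proof in~\cite{closer} that optimal tours are polygonal starts from a decomposition into finitely many smooth pieces. Settling this question seems to be the first step towards any hardness result for the square.

\appendix
\section{Verification of the Factorizations}\label{app}

We write a polynomial over $\F_7$ as its string of coefficients, highest degree first. The two reductions of $f$ are computed from
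\[
\begin{array}{c|ccc}
 & R & M & D\\\hline
\sqrt2\mapsto3 & 5 & 32455 & 54535\\
\sqrt2\mapsto4 & 1 & 25324 & 03040
\end{array}
\]
and the stated products can be checked by multiplying out.

None of the nonlinear factors has a zero in $\F_7$, which settles the cubics. For each remaining factor $q$, the table lists $x^{7^k}\bmod q$. Each entry is the seventh power of the one above it.
\[
\begin{array}{c|cccc}
k & q=11562 & q=1005344 & q=14665221 & q=12255212\\\hline
1 & 0441 & 024330 & 3112556 & 5522565\\
2 & 1200 & 460412 & 5624230 & 1521654\\
3 & 6125 & 151133 & 3460230 & 5223206\\
4 & x    & 266551 & 2132306 & 2305103\\
5 &      & 023111 & 4002656 & 0305324\\
6 &      & x      & 4224346 & 1315404\\
7 &      &        & x       & x
\end{array}
\]
The least $k\ge1$ with $x^{7^k}\equiv x$ is the least common multiple of the degrees of the irreducible factors of $q$. In each column it equals $\deg q\in\{4,6,7\}$. As $q$ has no linear factor, it is irreducible.

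\end{document}
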